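# The exact surface energy of finite-difference Ambrosio–Tortorelli functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the Γ-limit of the finite-difference Ambrosio–Tortorelli functional when the mesh size is comparable to the phase-field length, in every dimension and for every crack orientation. The surface density was previously characterised only by asymptotic cell problems. We first prove, for a large class of stencils and general single-well potentials, that flat cracks with one-dimensional profiles are optimal. For the quadratic potential we then solve the one-dimensional problem using the maximum of a killed random walk. The formula gives sharp bounds on the mesh bias and shows that the Wulff shape has a facet in every rational direction.

## 1. Introduction and results

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be bounded, open and Lipschitz. Put $\Omega_\delta=\Omega\cap\delta\mathbb Z^n$, where $\delta=\delta(\varepsilon)\to0$. For $u:\Omega_\delta\to\mathbb R$ and $v:\Omega_\delta\to[0,1]$, Bach, Braides and Zeppieri [BBZ] studied

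$$
E_\varepsilon(u,v)=\frac12\sum_{|x-y|=\delta}\delta^{n-2}v(x)^2|u(x)-u(y)|^2+\frac12\sum_x\delta^n\frac{(1-v(x))^2}{\varepsilon}+\frac14\sum_{|x-y|=\delta}\varepsilon\delta^{n-2}|v(x)-v(y)|^2, \tag{1}
$$

where the sums run over points and ordered pairs in $\Omega_\delta$. Lattice functions are identified with functions that are constant on the cells $x+[0,\delta)^n$. Energies are extended by $+\infty$, and Γ-limits are taken in $L^1(\Omega)\times L^1(\Omega)$. We use the notation of [AFP]. The space $GSBV^2(\Omega)$ consists of the $u\in L^1(\Omega)$ whose truncations lie in $SBV(\Omega)$, with $\nabla u\in L^2$ and $\mathcal H^{n-1}(S_u)<\infty$.

### 1.1. Previous results

Let $\ell=\lim\delta/\varepsilon$. By [BBZ, Theorem 2.1], the Γ-limit of (1) is the Mumford–Shah functional if $\ell=0$ and the Dirichlet integral if $\ell=\infty$. In the critical regime $0<\ell<\infty$ the following was known.

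* In [BBZ], a subsequence is shown to converge to a functional with surface density $\phi_\ell([u],\nu)$. For $n=2$ the density is shown to depend only on $\nu$. It is characterised by an asymptotic minimisation over lattice "channels", and its limits as $\ell\to0,\infty$ are found. Explicit values are given for the coordinate axes and the main diagonals.
* Bach, Cicalese and Ruf [BCR] removed the dependence on $[u]$ and on the subsequence in every dimension, for periodic and more generally stationary random lattices. Their density is the limit of non-convex constrained minimum problems on large $n$-dimensional cubes. They also showed that it grows linearly as $\ell\to\infty$.

Explicit mesh anisotropies are known for approximations without a phase field [Ch, Ne]. To my knowledge, the cell problems of [BBZ, BCR] have not been solved for general normals, and flat cracks were not known to be optimal in them.

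### 1.2. The exact limit

**Theorem 1.** *Let $\delta/\varepsilon\to\ell\in(0,\infty)$. The functionals (1) Γ-converge to the functional equal to*

$$\int_\Omega|\nabla u|^2\,dx+\int_{S_u}\varphi_\ell(\nu_u)\,d\mathcal H^{n-1}$$

*if $u\in GSBV^2(\Omega)$ and $v=1$ a.e., and to $+\infty$ otherwise, where*

$$
\boxed{\ \varphi_\ell(\nu)=\ell|\nu|_\infty+\frac\ell\pi\int_0^\infty\log\Big(1+\frac{\lambda_\nu(t)}{\ell^2}\Big)\frac{dt}{t^2},\qquad \lambda_\nu(t)=4\sum_{k=1}^n\sin^2\frac{t\nu_k}2 .\ } \tag{2}
$$

*For $|\nu|=1$ and $m=|\nu|_\infty$ the following hold.*

**(a)** *If $\nu=\gamma/|\gamma|$ with $\gamma\in\mathbb Z^n\setminus\{0\}$, then*

$$\varphi_\ell(\nu)=\frac{\ell}{|\gamma|}\sum_{j=1}^{|\gamma|_\infty}\frac1{1-\rho_j},$$

*where the $\rho_j$ are the zeros in $0<|\zeta|<1$, with multiplicity, of $\ell^2+\sum_k(2-\zeta^{\gamma_k}-\zeta^{-\gamma_k})$.*

**(b)** *We have*

$$\tfrac12\big(\ell m+\sqrt{4+\ell^2m^2}\big)\le\varphi_\ell(\nu)<1+\ell m .$$

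*Equality holds on the left if and only if all nonzero $|\nu_k|$ are equal. In particular, $\varphi_\ell$ attains its minimum on the sphere exactly at the main diagonals.*

**(c)** *Set $\kappa(\nu)=m+\frac1\pi\int_0^\infty\log\big(\lambda_\nu(t)/t^2\big)\,t^{-2}dt$. Then $m/2\le\kappa(\nu)\le m$, and for all $\ell>0$,*

$$0\le\varphi_\ell(\nu)-1-\ell\kappa(\nu)\le7\sqrt n\,\ell^2,\qquad 0\le\ell m+\frac{|\nu|_1}\ell-\varphi_\ell(\nu)\le\frac{2n|\nu|_1}{\ell^3}.$$

### 1.3. General schemes

Theorem 1 follows from two more general results. A *scheme* consists of the following data.

* **(H1)** A finite connected graph with vertex set $K\subset\mathbb Z^n$, with weights $a_{pq}>0$ on its edges $\{p,q\}$.
* **(H2)** A set $\Xi$ with $\{e_1,\dots,e_n\}\subset\Xi\subset(K-K)\setminus\{0\}$, with weights $b_\xi>0$.
* **(H3)** A continuous nondecreasing function $\psi:[0,1]\to[0,1]$ that vanishes exactly at $0$ and has $\psi(1)=1$, and a continuous function $W:[0,1]\to[0,\infty)$ that vanishes exactly at $1$.

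Put $D_xu=\sum_{\{p,q\}}a_{pq}|u(x+\delta p)-u(x+\delta q)|^2$ and

$$F_\delta(u,v;A)=\delta^{n-2}\sum_x\psi(v(x))\,D_xu,$$

$$G_{\delta,\ell}(v;A)=\frac{\delta^{n-1}}2\sum_x\Big(\ell\,W(v(x))+\frac1\ell\sum_{\xi\in\Xi}b_\xi|v(x+\delta\xi)-v(x)|^2\Big).$$

An individual term is kept if and only if all lattice points occurring in it lie in $A$. From now on,

$$E_\varepsilon(u,v)=F_\delta(u,v;\Omega)+G_{\delta,\delta/\varepsilon}(v;\Omega). \tag{3}$$

The functional (1) is the case where $K=\{0,\pm e_k\}$, the edges $\{0,\pm e_k\}$ have weight $\frac12$, $\Xi=\{e_k\}$, $b_\xi=1$, $\psi(v)=v^2$ and $W(v)=(1-v)^2$. Forward differences, with $K=\{0,e_1,\dots,e_n\}$, are also included. So is the linear potential $W(v)=1-v$ used in fracture mechanics.

Define

$$Q(z)=\sum_{\{p,q\}}a_{pq}|z\cdot(p-q)|^2,\qquad w(\nu)=\max_{p,q\in K}(p-q)\cdot\nu .$$

Let $\mathcal F_\nu$ be the set of even functions $f:\mathbb R\to[0,1]$ that are nondecreasing on $[0,\infty)$ and vanish on $[-w(\nu)/2,w(\nu)/2]$. Write $\Delta_af=f(\cdot+a)-f$ and set

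$$
J_\nu(f)=\frac12\int_{\mathbb R}\Big(\ell\,W(f)+\frac1\ell\sum_{\xi\in\Xi}b_\xi|\Delta_{\xi\cdot\nu}f|^2\Big)dt,\qquad\varphi(\nu)=\inf_{f\in\mathcal F_\nu}J_\nu(f). \tag{4}
$$

Rescaling $t$ shows that $\varphi$ is even and positively one-homogeneous.

**Theorem 2 (flat cracks are optimal).** *Assume (H1)–(H3) and $\delta/\varepsilon\to\ell\in(0,\infty)$. Then the functionals (3) Γ-converge to the functional equal to*

$$\int_\Omega Q(\nabla u)\,dx+\int_{S_u}\varphi(\nu_u)\,d\mathcal H^{n-1}$$

*if $u\in GSBV^2(\Omega)$ and $v=1$ a.e., and to $+\infty$ otherwise.*

Section 7 shows that the hypothesis $\Xi\subset K-K$ cannot be dropped.

**Theorem 3 (quadratic potential).** *If in addition $W(v)=(1-v)^2$, then*

$$
\varphi(\nu)=\frac\ell2w(\nu)+\frac\ell\pi\int_0^\infty\log\Big(1+\frac4{\ell^2}\sum_{\xi\in\Xi}b_\xi\sin^2\frac{t\,\xi\cdot\nu}2\Big)\frac{dt}{t^2}. \tag{5}
$$

*This function is a strictly convex norm. For $\nu\ne0$, the dimension of the subdifferential $\partial\varphi(\nu)$ equals the rank of $\mathbb Z^n\cap\nu^\perp$. Consequently:*

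* *$\varphi$ is differentiable at $\nu$ if and only if $\nu_1,\dots,\nu_n$ are linearly independent over $\mathbb Q$;*
* *every maximiser of $\varphi$ on the sphere has rationally independent coordinates;*
* *the Wulff shape has a $C^1$ boundary, and it has an $(n-1)$-dimensional facet normal to every rational direction.*

Thus no such scheme has an isotropic limit or a polyhedral Wulff shape, at any $\ell\in(0,\infty)$. For (1), the coordinate axes are never the most expensive orientations.

**Method.** The main step is Proposition 7, which rearranges an arbitrary lattice configuration into a one-dimensional profile. Proving one-dimensionality of nonlocal interfaces by rearranging level sets is an idea of Alberti and Bellettini [AB]. We also use the blow-up method [FM] and averaging over lattice translations, as in [Go, Ch]. No result of [BBZ, BCR] is used in the proofs.

## 2. Preliminaries

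Besides standard facts on $SBV$ from [AFP], we use three published results.

**(A) Chambolle's lower bound [Ch].** Let $U$ be bounded, open and Lipschitz, and let $\sigma>0$. Let $\alpha_\xi\ge0$, $\xi\in\mathbb Z^n\setminus\{0\}$, be finitely supported, with all $\alpha_{e_k}>0$. Suppose that lattice functions $u_\delta$ converge to $u$ in $L^1(U)$ and that

$$\liminf_{\delta\to0}\sum_\xi\alpha_\xi\sum_{x,\,x+\delta\xi\in U\cap\delta\mathbb Z^n}\min\big\{\delta^{n-2}|u_\delta(x+\delta\xi)-u_\delta(x)|^2,\ \sigma\delta^{n-1}\big\}<\infty .$$

Then $u\in GSBV^2(U)$, and this lower limit is at least

$$\sum_\xi\alpha_\xi\Big(\int_U|\nabla u\cdot\xi|^2dx+\sigma\int_{S_u\cap U}|\nu_u\cdot\xi|\,d\mathcal H^{n-1}\Big).$$

**(B) The Cortesani–Toader density theorem [CT, Theorem 3.1].** Let $\Omega'$ be a ball. Call $u\in SBV(\Omega')$ *polyhedral* if the relative closure $S$ of $S_u$ is the intersection of $\Omega'$ with a finite union of $(n-1)$-simplices, $\mathcal H^{n-1}(S\setminus S_u)=0$, and $u\in W^{k,\infty}(\Omega'\setminus S)$ for all $k$. For every bounded $u\in SBV^2(\Omega')$ there are polyhedral $u_j$ with $u_j\to u$ in $L^1$, $\nabla u_j\to\nabla u$ in $L^2$, and

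$$\limsup_j\int_{S_{u_j}\cap\overline A}\phi(\nu_{u_j})\,d\mathcal H^{n-1}\le\int_{S_u\cap\overline A}\phi(\nu_u)\,d\mathcal H^{n-1}$$

for every open $A\Subset\Omega'$ and every even upper semicontinuous $\phi:S^{n-1}\to[0,\infty)$.

**(C) Spitzer's identity [Sp].** For a real random walk with i.i.d. steps and $S_0=0$, and for $0<r<1$ and $\theta\ge0$,

$$\sum_{N\ge0}r^N\,\mathbf E\,e^{-\theta\max_{0\le k\le N}S_k}=\exp\Big(\sum_{k\ge1}\frac{r^k}k\,\mathbf E\,e^{-\theta S_k^+}\Big).$$

Two estimates will be used repeatedly. Since the graph in (H1) is connected,

$$|u(x+\delta p)-u(x+\delta q)|^2\le C\,D_xu\qquad\text{for all }p,q\in K. \tag{6}$$

Since $\min_{[0,s]}W>0$ for $s<1$,

$$\delta^{n-1}\#\{x\in A:v(x)\le s\}\le C_s\,\ell^{-1}G_{\delta,\ell}(v;A). \tag{7}$$

Finally, we rewrite (4) on a half-line. Let $\mathcal G$ be the set of nondecreasing $g:\mathbb R\to[0,1]$ that vanish on $(-\infty,0]$, and set

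$$I_\nu(g)=\ell\int_0^\infty W(g)\,dt+\frac1\ell\sum_\xi b_\xi\int_{\mathbb R}|\Delta_{\xi\cdot\nu}g|^2dt .$$

**Lemma 4.** *We have*

$$\varphi(\nu)=\frac\ell2W(0)\,w(\nu)+\inf_{\mathcal G}I_\nu . \tag{8}$$

*The infima in (4) and (8) are unchanged if the profiles are required to equal $1$ for large $t$. The function $\varphi$ is finite and upper semicontinuous.*

*Proof.* Write $w=w(\nu)$. The elements of $\mathcal F_\nu$ are exactly the functions

$$f(t)=g(t-w/2)+g(-t-w/2),\qquad g\in\mathcal G.$$

For $0\le a\le w$, the increment $\Delta_a$ of the first summand vanishes for $t\le-w/2$, and that of the second vanishes for $t\ge-w/2$. Hence $\|\Delta_af\|_2^2=2\|\Delta_ag\|_2^2$. Both sides are even in $a$, and $|\xi\cdot\nu|\le w$ by (H2). This gives (8).

If $I_\nu(g)<\infty$, then $g(+\infty)=1$. Replacing $g$ by $1$ on $(T,\infty)$ does not increase the potential term. It increases $\|\Delta_ag\|_2^2$ by at most $|a|(1-g(T-|a|))^2$, which tends to $0$ as $T\to\infty$. For each such modified $g$, the map $\nu\mapsto I_\nu(g)$ is finite and continuous, by continuity of translations in $L^2$. An infimum of continuous functions is upper semicontinuous. ∎

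## 3. Proof of Theorem 2: the lower bound

Let $(u_\varepsilon,v_\varepsilon)\to(u,v)$ in $L^1\times L^1$. After passing to a subsequence, we may assume that the energies are bounded. We estimate $F$ and $G$ separately.

### 3.1. The bulk term

**Lemma 5.** *We have $v=1$ a.e., $u\in GSBV^2(\Omega)$, and*

$$\liminf F_\delta(u_\varepsilon,v_\varepsilon;\Omega)\ge\int_\Omega Q(\nabla u)\,dx .$$

*Proof.* The first claim follows from (7).

Fix a Lipschitz set $U\Subset\Omega$ and $s,\sigma\in(0,1)$. We apply (A). Give weight $a_{pq}$ to the vector $p-q$ for every edge $\{p,q\}$, and an additional weight $\sigma$ to each $e_k$. The weights of coinciding vectors are added.

All these vectors lie in $K-K$. So, for small $\delta$, each pair of points in (A) has the form $(x+\delta q,x+\delta p)$ with $x\in\Omega_\delta$ and $x+\delta K\subset\Omega$. Bound the minimum by its first entry if $v_\varepsilon(x)>s$, and by its second entry otherwise. By (6) and (7), the sum in (A) is at most

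$$\psi(s)^{-1}F_\delta(u_\varepsilon,v_\varepsilon;\Omega)+C_s\sigma,$$

with $C_s$ independent of $U$, $\sigma$ and $\varepsilon$.

For fixed $s$ and $\sigma$, (A) therefore bounds $\int_U|\nabla u|^2+\mathcal H^{n-1}(S_u\cap U)$ uniformly in $U$. Thus $u\in GSBV^2(\Omega)$. It also gives

$$\int_UQ(\nabla u)\,dx\le\psi(s)^{-1}\liminf F_\delta(u_\varepsilon,v_\varepsilon;\Omega)+C_s\sigma .$$

Let $\sigma\to0$, then $s\to1$ and $U\uparrow\Omega$. ∎

### 3.2. The rearrangement

Let $B$ be the unit ball of $\mathbb R^n$, and let $\omega$ be the volume of the unit ball of $\mathbb R^{n-1}$. Fix $|\nu|=1$ and real numbers $u^+\ne u^-$, and let $u_0=u^\pm$ on $\{\pm x\cdot\nu>0\}$.

In this subsection $h=h_j\to0$, $\ell_j\to\ell$, and $\Lambda_j$ is a translate of $h\mathbb Z^n$. We consider functions $u_j,v_j$ on $\Lambda_j$, with $0\le v_j\le1$, such that

$$u_j\to u_0\ \text{ in }L^1(B),\qquad F_h(u_j,v_j;B)\to0,\qquad\sup_jG_{h,\ell_j}(v_j;B)<\infty. \tag{9}$$

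Define the sublevel sets and their outer boundaries in direction $\xi$:

$$Z_j(s)=\{x\in B\cap\Lambda_j:v_j(x)\le s\},$$

$$Y_j^\xi(s)=\{x\in(B\cap\Lambda_j)\setminus Z_j(s):\ x+h\xi\in Z_j(s)\text{ or }x-h\xi\in Z_j(s)\}.$$

**Lemma 6.** *For every $\xi\in K-K$ and $s\in(0,1)$,*

$$\liminf_jh^{n-1}\#Z_j(s)\ge\omega|\xi\cdot\nu|,\qquad\liminf_jh^{n-1}\#Y^\xi_j(s)\ge2\omega|\xi\cdot\nu| .$$

*Proof.* We may assume that $\xi=p-q$ with $p,q\in K$ and $\xi\cdot\nu>0$. Fix $\varrho\in(0,1)$, and choose $\theta>0$ so small that

$$R=\{y+\tau\xi:\ y\perp\nu,\ |y|<\varrho,\ |\tau|<\theta\}\Subset B .$$

A *chain* is a nonempty set of the form $R\cap(x+h\mathbb Z\xi)$ with $x\in\Lambda_j$. The chains partition $R\cap\Lambda_j$, and each consists of $2\theta/h+O(1)$ consecutive points. Since $|R|=2\theta\,\omega\varrho^{n-1}\,\xi\cdot\nu$, the number of chains is

$$\big(\omega\varrho^{n-1}\,\xi\cdot\nu+o(1)\big)h^{1-n}. \tag{10}$$

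Let $d=|u^+-u^-|/3$. Call a point $x=y+\tau\xi\in R\cap\Lambda_j$ with $\pm\tau>\theta/2$ *good* if $v_j(x)>s$ and $|u_j(x+hq)-u^\pm|<d$. By (7) and (9), only $o(h^{-n})$ points with $|\tau|>\theta/2$ fail to be good. Each of the two ends $\{\pm\tau>\theta/2\}$ of a chain has at least $\theta/(4h)$ points. Hence all but $o(h^{1-n})$ chains have a good point at each end.

Take such a chain. List its points from a good point at the lower end to a good point at the upper end as $x_k=x_0+kh\xi$, where $0\le k\le L\le2\theta/h$. Since $x_{k+1}+hq=x_k+hp$, telescoping and (6) give

$$d^2\le|u_j(x_L+hq)-u_j(x_0+hq)|^2\le CL\sum_{k<L}D_{x_k}u_j .$$

If no $x_k$ lies in $Z_j(s)$, the chain therefore contributes at least $c\,\psi(s)h^{n-1}$ to $F_h(u_j,v_j;B)$, with $c>0$ independent of $j$. By (9), this happens for only $o(h^{1-n})$ chains.

Each remaining chain contains a point $x_k\in Z_j(s)$, while $x_0,x_L\notin Z_j(s)$. The predecessor of the first such point and the successor of the last one are two distinct points of $Y_j^\xi(s)$. Now use (10) and let $\varrho\to1$. ∎

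**Proposition 7.** *Under (9), $\ \liminf_jG_{h,\ell_j}(v_j;B)\ge\omega\,\varphi(\nu)$.*

*Proof.* Pass to a subsequence that realises the lower limit.

*Construction of the profile.* The functions $N_j(s)=\omega^{-1}h^{n-1}\#Z_j(s)$ are nondecreasing. By (7), they are uniformly bounded on compact subsets of $[0,1)$. By Helly's theorem, along a further subsequence, $N_j\to N$ a.e., where $N:[0,1)\to[0,\infty)$ is nondecreasing and right-continuous. The first inequality of Lemma 6 and right-continuity give $N(0)\ge w(\nu)$. Define

$$f(t)=\inf\{s\in[0,1):N(s)\ge2|t|\},\qquad\inf\emptyset:=1 .$$

For $0\le s<1$ we have

$$\{f\le s\}=A_s:=[-N(s)/2,\,N(s)/2].$$

In particular, $f\in\mathcal F_\nu$.

*The potential term.* Let $\Phi\in C^1([0,1])$ vanish near $1$, with $0\le\Phi\le W$. Since $\Phi(v)=-\int_0^1\Phi'(s)\mathbf 1_{\{v\le s\}}\,ds$, dominated convergence gives

$$\frac{h^{n-1}}\omega\sum_{x\in B\cap\Lambda_j}\Phi(v_j(x))=-\int_0^1\Phi'N_j\,ds\ \longrightarrow\ -\int_0^1\Phi'N\,ds=\int_{\mathbb R}\Phi(f)\,dt .$$

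Let $\Phi$ tend to $W$ pointwise. By Fatou's lemma,

$$\liminf_j\frac{h^{n-1}}\omega\sum_{x\in B\cap\Lambda_j}W(v_j(x))\ge\int_{\mathbb R}W(f)\,dt. \tag{11}$$

*The difference terms.* For $\alpha,\beta\in[0,1]$,

$$(\alpha-\beta)^2=2\iint_{0<s<s'<1}\mathbf 1_{\{\min(\alpha,\beta)\le s,\ \max(\alpha,\beta)>s'\}}\,ds\,ds'. \tag{12}$$

Fix $\xi\in\Xi$ and put $a=\xi\cdot\nu$. For $s<s'$, let $P_j(s,s')$ be $\omega^{-1}h^{n-1}$ times the number of pairs $\{x,x+h\xi\}\subset B\cap\Lambda_j$ on which $\min v_j\le s$ and $\max v_j>s'$.

Every point of $Y_j^\xi(s)\setminus Z_j(s')$ is the endpoint with the larger value in such a pair. Moreover, $Y_j^\xi(s)\cap Z_j(s')\subset Z_j(s')\setminus Z_j(s)$. Hence

$$P_j(s,s')\ge\omega^{-1}h^{n-1}\#Y_j^\xi(s)-N_j(s')+N_j(s).$$

Lemma 6 applies to $\xi$ by (H2). Thus, for a.e. $s<s'$,

$$\liminf_jP_j(s,s')\ge\big(2|a|-N(s')+N(s)\big)^+ . \tag{13}$$

Now consider the set of $t$ for which one of $f(t),f(t+a)$ is at most $s$ and the other exceeds $s'$. Since $A_s\subset A_{s'}$ are concentric intervals, this set has measure

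$$|(A_s+a)\setminus A_{s'}|+|(A_s-a)\setminus A_{s'}|\le\big(2|a|-N(s')+N(s)\big)^+ . \tag{14}$$

By (12)–(14) and Fatou's lemma,

$$\liminf_j\frac{h^{n-1}}\omega\sum_{x,\,x+h\xi\in B\cap\Lambda_j}|v_j(x+h\xi)-v_j(x)|^2\ge\int_{\mathbb R}|\Delta_af|^2dt .$$

Together with (11), this gives $\liminf_jG_{h,\ell_j}(v_j;B)\ge\omega J_\nu(f)\ge\omega\varphi(\nu)$. ∎

### 3.3. Blow-up

It remains to prove that

$$\liminf G_{\delta,\delta/\varepsilon}(v_\varepsilon;\Omega)\ge\int_{S_u}\varphi(\nu_u)\,d\mathcal H^{n-1}. \tag{15}$$

Truncating $u_\varepsilon$ does not increase $F$ and does not affect $G$. The jump sets of the truncations of $u$ increase to $S_u$, up to a null set, and have the same normals. So we may assume that the $u_\varepsilon$ are uniformly bounded and that $u\in SBV^2(\Omega)$.

Let $\mu_\varepsilon$ and $\mu'_\varepsilon$ be the atomic measures that assign to $x\in\Omega_\delta$ the terms indexed by $x$ in $G$ and in $F$, respectively. Along a subsequence realising the lower limit in (15), they converge weakly* in $\Omega$ to finite measures $\mu$ and $\mu'$. Let $\Theta$ be the density of the absolutely continuous part of $\mu$ with respect to $\mathcal H^{n-1}\llcorner S_u$.

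By rectifiability and the Besicovitch theorem, $\mathcal H^{n-1}$-a.e. $x_0\in S_u$ is an approximate jump point at which

$$\frac{\mu(\overline B_\varrho(x_0))}{\omega\varrho^{n-1}}\to\Theta(x_0)<\infty,\qquad\mu'(\overline B_\varrho(x_0))=O(\varrho^{n-1})\qquad(\varrho\to0).$$

Fix such a point. Rescale by $x\mapsto(x-x_0)/\varrho$, so that the mesh becomes $h=\delta/\varrho$. The rescaled functions $\tilde u,\tilde v$ satisfy

$$\limsup_\varepsilon G_{h,\delta/\varepsilon}(\tilde v;B)\le\varrho^{1-n}\mu(\overline B_\varrho(x_0)),$$

$$\limsup_\varepsilon F_h(\tilde u,\tilde v;B)\le\varrho^{2-n}\mu'(\overline B_\varrho(x_0))=O(\varrho).$$

As $\varepsilon\to0$ and then $\varrho\to0$, the functions $\tilde u$ converge in $L^1(B)$ to a pure jump with normal $\nu_u(x_0)$. A diagonal sequence therefore satisfies (9), and the upper limit of its energies $G$ is at most $\omega\Theta(x_0)$. Proposition 7 gives $\Theta(x_0)\ge\varphi(\nu_u(x_0))$.

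Since $\int_{S_u}\Theta\,d\mathcal H^{n-1}\le\mu(\Omega)\le\liminf\mu_\varepsilon(\Omega)$, we obtain (15). With Lemma 5, this proves the lower bound.

## 4. Proof of Theorem 2: the upper bound

**Reduction.** The Γ-upper limit is lower semicontinuous, so by truncation it suffices to treat bounded $u\in SBV^2(\Omega)$. By local reflection, such a function extends to a bounded $SBV^2$ function on a ball $\Omega'\Supset\Omega$, with $\mathcal H^{n-1}(S_u\cap\partial\Omega)=0$.

By Lemma 4 we may apply (B) with $A=\Omega$ and $\phi=\varphi$. It is therefore enough to show, for polyhedral $u$ on $\Omega'$ with closed jump set $S$, that

$$\Gamma\text{-}\limsup E_\varepsilon(u,1)\le\int_\Omega Q(\nabla u)\,dx+\int_{S\cap\overline\Omega}\varphi(\nu_u)\,d\mathcal H^{n-1}. \tag{16}$$

**The phase field.** Cover $S$ by finitely many distinct hyperplanes $H_i=\{x\cdot\nu^i=c_i\}$, with $|\nu^i|=1$. The sets $\Sigma_i=S\cap H_i\cap\overline\Omega$ are compact, and they overlap in $\mathcal H^{n-1}$-null sets.

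Fix $\eta>0$. By Lemma 4, choose $f_i\in\mathcal F_{\nu^i}$ such that $1-f_i$ has compact support and $J_{\nu^i}(f_i)\le\varphi(\nu^i)+\eta$. The quantity $J_{\nu^i}(1-c(1-f_i))$ is bounded for $c\in[0,1]$ and vanishes at $c=0$. Hence there is $\chi_i\in C_c^\infty(\mathbb R^n;[0,1])$, equal to $1$ near $\Sigma_i$, such that

$$\int_{H_i}J_{\nu^i}\big(1-\chi_i(y)(1-f_i)\big)\,d\mathcal H^{n-1}(y)\le(\varphi(\nu^i)+\eta)\,\mathcal H^{n-1}(\Sigma_i)+\eta. \tag{17}$$

Let $t_i$ be the midpoint of the interval $\{p\cdot\nu^i:p\in\operatorname{conv}K\}$, which has length $w(\nu^i)$. Define

$$V_i(x)=1-\chi_i(x)\Big(1-f_i\Big(\frac{x\cdot\nu^i-c_i}\delta+t_i\Big)\Big),\qquad V=\min_iV_i .$$

Let $\Omega^\delta$ be the closed $\sqrt n\,\delta$-neighbourhood of $\Omega$. For small $\delta$,

$$x\in\Omega^\delta\ \text{ and }\ (x+\delta\operatorname{conv}K)\cap S\ne\emptyset\quad\Longrightarrow\quad V(x)=0. \tag{18}$$

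Indeed, suppose that $x+\delta\operatorname{conv}K$ meets $S\cap H_i$. Then the argument of $f_i$ has modulus at most $w(\nu^i)/2$. As $\delta\to0$, such points $x$ accumulate only on $\Sigma_i$, so $\chi_i(x)=1$ for small $\delta$.

**Discretisation.** For $z\in[0,1)^n$, put $u^z(x)=u(x+\delta z)$ and $v^z(x)=V(x+\delta z)$ at the lattice points whose cells meet $\Omega$. Write $\ell_\varepsilon=\delta/\varepsilon$. We have $W(V)\le\sum_iW(V_i)$ and $|V(x)-V(x')|^2\le\sum_i|V_i(x)-V_i(x')|^2$. Averaging over $z$ therefore gives

$$
\begin{aligned}
\int_{[0,1)^n}E_\varepsilon(u^z,v^z)\,dz\le{}&\ \delta^{-2}\int_{\Omega^\delta}\psi(V(x))\,D_xu\,dx\\
&+\sum_i\frac1{2\delta}\int_{\mathbb R^n}\Big(\ell_\varepsilon W(V_i)+\frac1{\ell_\varepsilon}\sum_\xi b_\xi|V_i(x+\delta\xi)-V_i(x)|^2\Big)dx .
\end{aligned}
$$

By (18), wherever $\psi(V(x))\neq0$ the function $u$ is smooth near $x+\delta\operatorname{conv}K$. At such points,

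$$\delta^{-2}|u(x+\delta p)-u(x+\delta q)|^2\le\int_0^1\big|\nabla u\big(x+\delta q+\tau\delta(p-q)\big)\cdot(p-q)\big|^2d\tau .$$

By Fubini's theorem, the upper limit of the first term is at most $\int_\Omega Q(\nabla u)\,dx$.

In the $i$-th remaining term, substitute $x=y+\delta(t-t_i)\nu^i$ with $y\in H_i$. The integrands are uniformly bounded and have uniformly bounded supports in $(y,t)$. By dominated convergence, this term tends to the left side of (17).

Choose $z=z_\varepsilon$ with energy at most the average. Since $u$ is bounded and continuous off $S$, we have $(u^{z_\varepsilon},v^{z_\varepsilon})\to(u,1)$ in $L^1\times L^1$. Letting $\eta\to0$ gives (16). This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Let $\beta=\sum_\xi b_\xi$ and $r=2\beta/(2\beta+\ell^2)$. Let $(X_k)$ be the random walk on $\mathbb Z^n$, started at $0$, that at each step picks $\xi\in\Xi$ with probability $b_\xi/\beta$ and moves by $\pm\xi$ with a fair sign. Let $T$ be independent of the walk, with $\mathbf P(T\ge k)=r^k$ for all integers $k\ge0$. Put

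$$S_k=X_k\cdot\nu,\qquad M=\max_{0\le k\le T}S_k,\qquad z(t)=\mathbf P(M\ge t).$$

Since $0\le M\le CT$, the function $z$ decays exponentially, and $1-z\in\mathcal G$.

**Step 1: $1-z$ minimises $I_\nu$, and the minimum is $\ell\,\mathbf EM$.** Write

$$\mathcal Lz(t)=\sum_\xi b_\xi\big(z(t+\xi\cdot\nu)+z(t-\xi\cdot\nu)-2z(t)\big).$$

Conditioning on the first step gives $z(t)=r\,\mathbf E\,z(t-S_1)$ for $t>0$. Equivalently, $\mathcal Lz=\ell^2z$ on $(0,\infty)$.

Each $\Delta_az$ is integrable. Hence, for every bounded measurable $\eta$ that vanishes on $(-\infty,0]$, summation by parts gives

$$\sum_\xi b_\xi\int_{\mathbb R}\Delta_{\xi\cdot\nu}z\ \Delta_{\xi\cdot\nu}\eta\,dt=-\int_{\mathbb R}\eta\,\mathcal Lz\,dt=-\ell^2\int_0^\infty z\eta\,dt. \tag{19}$$

Given $g\in\mathcal G$ of finite energy, write $1-g=z+\eta$ and expand the squares in $I_\nu(g)$. The cross terms cancel by (19), so $I_\nu(g)\ge I_\nu(1-z)$. Taking $\eta=z-1$ in (19) gives

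$$I_\nu(1-z)=\ell\int_0^\infty z^2\,dt+\ell\int_0^\infty z(1-z)\,dt=\ell\,\mathbf EM .$$

By (8),

$$\varphi(\nu)=\frac\ell2w(\nu)+\ell\,\mathbf EM. \tag{20}$$

**Step 2: evaluation.** Multiplying (C) by $1-r$ gives

$$\log\mathbf Ee^{-\theta M}=\sum_{k\ge1}\frac{r^k}k\big(\mathbf Ee^{-\theta S_k^+}-1\big).$$

The steps are bounded, so we may differentiate twice at $\theta=0^+$. By symmetry of the walk,

$$\mathbf EM=\frac12\sum_{k\ge1}\frac{r^k}k\,\mathbf E|S_k|,\qquad\operatorname{Var}M=\frac12\sum_{k\ge1}\frac{r^k}k\,\mathbf ES_k^2 . \tag{21}$$

Recall that

$$|a|=\frac2\pi\int_0^\infty\frac{1-\cos at}{t^2}\,dt. \tag{22}$$

With $\chi(t)=\beta^{-1}\sum_\xi b_\xi\cos(t\,\xi\cdot\nu)$, we have $\mathbf E\cos tS_k=\chi(t)^k$. By Tonelli's theorem,

$$\mathbf EM=\frac1\pi\int_0^\infty\sum_{k\ge1}\frac{r^k}k\big(1-\chi(t)^k\big)\frac{dt}{t^2}=\frac1\pi\int_0^\infty\log\frac{1-r\chi(t)}{1-r}\,\frac{dt}{t^2}.$$

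Since $\frac{1-r\chi}{1-r}=1+\frac{2\beta}{\ell^2}(1-\chi)$, formula (5) follows from (20).

**Step 3: geometry.** By (20) and (21),

$$\varphi(\nu)=\frac\ell2w(\nu)+\frac\ell2\sum_{x\in\mathbb Z^n}c(x)\,|x\cdot\nu|,\qquad c(x)=\sum_{k\ge1}\frac{r^k}k\,\mathbf P(X_k=x). \tag{23}$$

Here $\sum_xc(x)|x|<\infty$, and $c(x)>0$ for every $x$ because $\Xi$ contains the standard basis. In the terminology of [BC], the last sum in $\varphi$ is the support function of a rational zonoid.

Formula (23) shows that $\varphi$ is a norm. If $\nu,\nu'$ are linearly independent, the open cone $\{x\cdot\nu>0>x\cdot\nu'\}$ contains a lattice point. Therefore $\varphi(\nu+\nu')<\varphi(\nu)+\varphi(\nu')$, so the norm is strictly convex.

The width of $\partial\varphi(\nu)$ in a direction $e$ is the sum of the one-sided derivatives in the directions $\pm e$. By dominated convergence,

$$\varphi'(\nu;e)+\varphi'(\nu;-e)=\frac\ell2\max_{\xi,\xi'}(\xi-\xi')\cdot e+\ell\sum_{x\in\mathbb Z^n\cap\nu^\perp}c(x)|x\cdot e|,$$

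where $\xi,\xi'$ range over the maximisers of $\xi\mapsto\xi\cdot\nu$ in $K-K$. Each difference $\xi-\xi'$ lies in $\mathbb Z^n\cap\nu^\perp$. So the width vanishes exactly when $e$ is orthogonal to $\mathbb Z^n\cap\nu^\perp$. This proves the dimension formula and the criterion for differentiability.

Suppose that $\nu$ maximises $\varphi$ on the sphere. Then $\varphi\le\varphi(\nu)|\cdot|$, with equality at $\nu$. This forces $\partial\varphi(\nu)=\{\varphi(\nu)\nu\}$, so $\varphi$ is differentiable at $\nu$.

Finally, the Wulff shape is the convex body with support function $\varphi$, and its face with normal $\nu$ is $\partial\varphi(\nu)$. For a rational direction this face has dimension $n-1$. Two distinct unit normals $\nu,\nu'$ at one boundary point would give $\varphi(\nu+\nu')=\varphi(\nu)+\varphi(\nu')$, which is impossible. Hence the boundary is $C^1$. ∎

## 6. Proof of Theorem 1

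For the scheme (1) we have $Q(z)=|z|^2$ and $w(\nu)=2|\nu|_\infty$. Theorems 2 and 3 therefore give the Γ-convergence and formula (2).

**Proof of (a).** The Laurent polynomial $P(\zeta)=\ell^2+\sum_k(2-\zeta^{\gamma_k}-\zeta^{-\gamma_k})$ has degree $|\gamma|_\infty$. It is invariant under $\zeta\mapsto1/\zeta$ and positive on the unit circle, and $P(1)=\ell^2$. Hence

$$\frac{P(\zeta)}{\ell^2}=\prod_{j=1}^{|\gamma|_\infty}\frac{(1-\rho_j\zeta)(1-\rho_j/\zeta)}{(1-\rho_j)^2}.$$

Put $\zeta=e^{it}$ and take the continuous logarithm that vanishes at $t=0$. This gives

$$\log\Big(1+\frac{\lambda_\gamma(t)}{\ell^2}\Big)=\sum_j\sum_{k\ge1}\frac{2\rho_j^k}k\,(1-\cos kt).$$

By (22), the series may be integrated term by term against $t^{-2}dt$, and

$$\varphi_\ell(\gamma)=\ell|\gamma|_\infty+\ell\sum_j\frac{\rho_j}{1-\rho_j}=\ell\sum_j\frac1{1-\rho_j}.$$

Divide by $|\gamma|$.

**Proof of (b).** Here $\mathbf ES_k^2=k/n$ and $r/(1-r)=2n/\ell^2$. So (21) gives $\operatorname{Var}M=\ell^{-2}$.

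Let $\tau$ be the first time at which $S_\tau>0$. Put $\mu=\mathbf EM$ and $h_i=\mathbf E[S_\tau^i;\ \tau\le T]$ for $i=0,1,2$. On $\{\tau>T\}$ we have $M=0$. On $\{\tau\le T\}$, the strong Markov property and the memorylessness of $T$ give $M=S_\tau+M'$, where $M'$ is an independent copy of $M$. Thus

$$(1-h_0)\mu=h_1,\qquad(1-h_0)\,\mathbf EM^2=h_2+2h_1\mu .$$

With $\vartheta=h_2/h_1$, it follows that $\ell^{-2}=\operatorname{Var}M=\mu^2+\vartheta\mu$. By (20),

$$\varphi_\ell(\nu)=\ell m+\tfrac12\big(\sqrt{4+\ell^2\vartheta^2}-\ell\vartheta\big).$$

The right side is strictly decreasing in $\vartheta$. Since $0<S_\tau\le m$, we have $0<\vartheta\le m$, and both bounds follow.

Equality on the left means that $S_\tau=m$ a.s. on $\{\tau\le T\}$. This holds if all steps of $(S_k)$ lie in $\{0,\pm m\}$. If instead $0<|\nu_k|<m$ for some $k$, it fails with positive probability at the first step.

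The lower bound is strictly increasing in $m$. We have $m\ge n^{-1/2}$, with equality exactly at the main diagonals, and there the lower bound is attained. This identifies the minimisers.

**Proof of (c).** Write $\lambda=\lambda_\nu$. Then

$$t^2-\frac{t^4}{12}\le\lambda(t)\le t^2,\qquad4\sin^2\frac{mt}2\le\lambda(t)\le4n .$$

These bounds show that the integral defining $\kappa$ converges absolutely. (Integrals of this type occur in Siegmund's corrected diffusion approximations [Si].) Since $\frac\ell\pi\int_0^\infty\log(1+t^2/\ell^2)\,t^{-2}dt=1$,

$$\varphi_\ell(\nu)-1-\ell\kappa(\nu)=\frac\ell\pi\int_0^\infty R(t)\,\frac{dt}{t^2},\qquad R(t)=\log\frac{1+\ell^2/\lambda}{1+\ell^2/t^2}\ge0 .$$

For $t\le1$,

$$R(t)\le\frac{\ell^2(t^2-\lambda)}{\lambda\,(t^2+\ell^2)}\le\frac{\ell^2t^2}{t^2+\ell^2},$$

so $\int_0^1R\,t^{-2}dt\le\pi\ell/2$.

For $t\ge1$ we use $R(t)\le\log\big(1+\ell^2/(4\sin^2\frac{mt}2)\big)$. This majorant has period $2\pi/m\ge2\pi$. Since $|\sin\frac{mt}2|\ge m|t|/\pi$ for $|t|\le\pi/m$, its integral over one period is at most

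$$\int_{\mathbb R}\log\Big(1+\frac{\pi^2\ell^2}{4m^2t^2}\Big)dt=\frac{\pi^2\ell}m .$$

Summing over periods gives

$$\int_1^\infty R\,\frac{dt}{t^2}\le\frac{\pi^2\ell}m\sum_{j\ge0}(1+2\pi j)^{-2}\le2\pi^2\sqrt n\,\ell .$$

The remainder is therefore at most $(\frac12+2\pi\sqrt n)\ell^2\le7\sqrt n\,\ell^2$. Comparing with (b) as $\ell\to0$ gives $m/2\le\kappa\le m$.

For the last estimate, insert $0\le x-\log(1+x)\le x^2/2$ into (2). Then use $\lambda\le4n$ and the identity $\frac1\pi\int_0^\infty\lambda\,t^{-2}dt=|\nu|_1$, which follows from (22). ∎

## 7. The stencil hypothesis cannot be dropped

Take $n=2$ and the scheme (1), but enlarge $\Xi$ to $\{e_1,e_2,4e_1\}$, with all $b_\xi=1$. Then $4e_1\notin K-K$. Define $\varphi$ by (4).

For $\nu=(s,1)$ with $0\le s\le1$ we have $w(\nu)=2$. Write $1-f=\mathbf 1_{[-1,1]}+\eta$, where $\eta$ vanishes on $[-1,1]$. Since $\|\Delta_a\mathbf 1_{[-1,1]}\|_2^2=2\min\{|a|,2\}$, expanding the squares gives

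$$J_\nu(f)\ge\ell+\frac{1+s+\min\{4s,2\}}\ell+\frac\ell2\|\eta\|_2^2-\frac C\ell\|\eta\|_2,$$

with equality when $\eta=0$. Hence

$$\varphi(s,1)=\ell+\frac{1+s+\min\{4s,2\}}\ell+O(\ell^{-3}).$$

Comparing $s=0,\frac12,1$ shows that $\varphi$ is not convex for large $\ell$. A Γ-limit is lower semicontinuous, and this forces its surface density to be convex [AFP, Chapter 5]. So the conclusion of Theorem 2 fails for this stencil.
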